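\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bd}{{\bf d}}
\newcommand{\hd}{\widehat{\bf d}}
\newcommand{\tL}{\widetilde\Lambda_Q}
\newcommand{\tG}{\widetilde\Gamma_Q}
\newcommand{\ov}{\overline}

\begin{document}
\title{The Hernandez-Leclerc algebra via projective covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerulli Irelli, Feigin and Reineke proved that their categorically defined algebra $B_Q$ of a Dynkin quiver $Q$ is isomorphic to an algebra given by Hernandez and Leclerc by generators and relations. We give a short proof. Auslander-Reiten sequences are lifted to projective covers, and one induction then produces the arrows, the relations and their signs together. We also derive the description of orbit closures as affine quotients, without using Bongartz's theorem on degenerations.
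\end{abstract}

\maketitle

\section{Introduction}
Let $Q$ be a Dynkin quiver and $k$ a field. Two algebras have been associated with $Q$ for different geometric purposes. The algebra $B_Q$ of Cerulli Irelli, Feigin and Reineke \cite{CFR1} is the endomorphism algebra of a collection of embeddings of projective $kQ$-modules, and serves to desingularize quiver Grassmannians. The algebra $\tL$ of Hernandez and Leclerc \cite[Section 9]{HL} is given by a quiver $\tG$ with quadratic relations, and serves to identify representation spaces of $Q$ with graded quiver varieties. Our aim is a simple proof of the main result of \cite{CFR2}:

\begin{thm}\label{1}
There is an isomorphism of algebras $\tL\simeq B_Q$. Consequently $\tG$ is the Gabriel quiver $\widehat Q$ of $B_Q$.
\end{thm}

The proof in \cite{CFR2} starts from the Gabriel quiver of $B_Q$ and the bound two on its global dimension, both obtained in \cite{CFR1}. It locates the relations by computing ${\rm Ext}^2$ between simple modules and applying \cite{Bo1}. It then determines the relations case by case, and adjusts the signs in a separate lemma. Keller and Scherotzke \cite{KS} later interpreted the construction through Nakajima categories and repetitive algebras. Crawley-Boevey and Sauter \cite{CS} extended it to all representation-finite algebras.

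We use none of these results. Our only input is the classical Auslander-Reiten theory of $kQ$. The point is that the middle term of an Auslander-Reiten sequence, lifted to projective covers, has exactly the summands prescribed by the arrows of $\tG$. Hence the morphism spaces of $B_Q$ obey the same recursion as the path spaces of $\tL$, and induction gives the isomorphism. No ${\rm Ext}$ group over $B_Q$ is computed, the quiver of $B_Q$ need not be known beforehand, and the signs may be replaced by arbitrary non-zero scalars.

Both ingredients have precedents. The lifted sequences appear in \cite[Section 4]{CFR1}, where their middle terms are left undecomposed; see \cite{Ba,HW} for almost split sequences of morphisms between projectives, and \cite{RZ} for a parallel picture over the dual numbers. The induction is modelled on the usual proof that preprojective components are standard \cite[2.3]{R}. What we add is the direct passage from these to Theorem \ref{1}.

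We also reprove the second theorem of \cite{CFR2}. To a $kQ$-module $M$ of dimension vector $\bd$ corresponds a $B_Q$-module $\widehat M$, of dimension vector $\hd$. Its base change group is a product $G'\times G_\bd$ (see Section \ref{QM}).

\begin{thm}\label{2}
Let $k$ be algebraically closed of characteristic zero. The orbit closure $\ov{\cO_M}$ is isomorphic to the affine quotient by $G'$ of each of the following varieties:
\begin{enumerate}
\item the variety $R_{\hd}(B_Q)$ of $B_Q$-modules of dimension vector $\hd$;
\item the orbit closure $\ov{\cO_{\widehat M}}$.
\end{enumerate}
\end{thm}

Part (2) is stated for the closure of the orbit, which is the form proved in \cite[Section 3]{CFR2}. The proof of (1) given there relies on Bongartz's description of degenerations by dimensions of Hom spaces \cite{Bo2}. We replace it by linear algebra on $\tG$.

Section \ref{B} recalls the algebra $B_Q$ and constructs the lifted sequences. Theorem \ref{1} is proved in Section \ref{HL}. Section \ref{QM}, which is not needed for Theorem \ref{1}, contains the proof of Theorem \ref{2}.

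\section{The algebra $B_Q$}\label{B}
Modules are finite dimensional left modules. For a vertex $i$ of $Q$, let $S_i$, $P_i$ and $I_i$ be the simple, projective and injective $kQ$-modules at $i$. We write $\tau$ for the Auslander-Reiten translation, and recall that $\End(U)=k$ for every indecomposable $U$. For these notions see \cite{ASS}.

A \emph{pair} $X=(X^1\subset X^0)$ consists of a projective $kQ$-module $X^0$ and a submodule $X^1$, which is again projective. Put $\ov X=X^0/X^1$, with projection $p_X:X^0\to\ov X$. A morphism of pairs $h:X\to Y$ is a map $X^0\to Y^0$ sending $X^1$ into $Y^1$. It induces a map $\ov h:\ov X\to\ov Y$.

For a module $N$, let $X_N$ be the pair formed by the projective cover of $N$ and its kernel. Put $E_i=(P_i=P_i)$. Splitting off a projective cover from $p_X$, we obtain
\begin{equation}\label{dec}
X\simeq X_{\ov X}\oplus\bigoplus_iE_i^{m_i},\qquad m_i=\dim\Hom(X^0,S_i)-\dim\Hom(\ov X,S_i).
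\end{equation}
So the indecomposable pairs are the $E_i$ and the $X_U$ with $U$ indecomposable. The category $\cH_Q$ consists of the pairs $Z$ such that $\ov Z$ has no non-zero projective summand. By definition,
$$B_Q=\End\Big(\bigoplus_UX_U\oplus\bigoplus_iE_i\Big)^{\rm op},$$
where $U$ runs over the non-projective indecomposables. Since $kQ$ is hereditary,
\begin{equation}\label{van}
\Hom(Z,X_P)=\Hom(\ov Z,P)=0\qquad\text{for $Z\in\cH_Q$ and $P$ projective.}
\end{equation}

Let $X\in\cH_Q$ be indecomposable. We call a sequence of pairs $X'\xrightarrow{f}Y\xrightarrow{g}X$ a \emph{sink sequence} if, for every indecomposable $Z\in\cH_Q$:
\begin{itemize}
\item the sequence $0\to\Hom(Z,X')\to\Hom(Z,Y)\to\Hom(Z,X)$ is exact;
\item the image of its last map is $\Hom(Z,X)$ if $Z\not\simeq X$, and is a complement to $k\cdot{\rm id}$ if $Z=X$.
\end{itemize}

\begin{lem}\label{sinkE}
The identity of $P_i$ defines a sink sequence $0\to X_{S_i}\to E_i$.
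\end{lem}
\begin{proof}
We have $X_{S_i}=(\rad P_i\subset P_i)$. Thus $\Hom(Z,X_{S_i})$ is the subspace of $\Hom(Z,E_i)=\Hom(Z^0,P_i)$ defined by the condition $h(Z^1)\subset\rad P_i$. Every $h$ satisfies it if $Z=X_U$, because then $Z^1\subset\rad Z^0$. The same is true if $Z=E_j$ with $j\ne i$. For $Z=E_i$ only $h=0$ satisfies it, and $\End(E_i)=k$.
\end{proof}

\begin{lem}\label{sinkX}
Let $0\to\tau U\to T\xrightarrow{\rho}U\to0$ be an Auslander-Reiten sequence. There is a sink sequence $X_{\tau U}\xrightarrow{f}Y\xrightarrow{g}X_U$ with
$$Y\simeq X_T\oplus E_i\ \text{ if }\tau U\simeq S_i,\qquad Y\simeq X_T\ \text{ if $\tau U$ is not simple.}$$
In any decomposition of $Y$ into indecomposables, all components of $f$ are non-zero.
\end{lem}
\begin{proof}
Write $X=X_U$ and $X'=X_{\tau U}$, and regard $\tau U$ as a submodule of $T$. Choose $s:X^0\to T$ with $\rho s=p_X$. Let $Y$ be the pair formed by $Y^0=X'^0\oplus X^0$ and the kernel of the surjection $(p_{X'},s):Y^0\to T$. By the horseshoe lemma, inclusion and projection give a sequence
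$$0\to X'\xrightarrow{f}Y\xrightarrow{g}X\to0$$
which is exact in both components and has $\ov g=\rho$. The first condition for a sink sequence is then the left exactness of $\Hom(Z,-)$.

A morphism $h:Z\to X$ factors through $g$ if and only if $\ov h$ factors through $\rho$. One direction is clear. Conversely, let $\ov h=\rho t$. The map $tp_Z-sh:Z^0\to T$ is killed by $\rho$, so it equals $p_{X'}h'$ for some $h':Z^0\to X'^0$. Then $p_{X'}h'+sh=tp_Z$ vanishes on $Z^1$, and $(h',h):Z\to Y$ lifts $h$.

Now $\ov h$ factors through $\rho$ unless it is a split epimorphism. For indecomposable $Z\not\simeq X$ this exception does not occur. For $Z=X$ the maps that factor form the kernel of $\End(X)\to\End(U)=k$. This is the second condition.

By \eqref{dec}, the multiplicity of $E_i$ in $Y$ is
$$\dim\Hom(\tau U,S_i)+\dim\Hom(U,S_i)-\dim\Hom(T,S_i),$$
the dimension of the cokernel of $\Hom(T,S_i)\to\Hom(\tau U,S_i)$. A map $\tau U\to S_i$ extends to $T$ exactly when it is not an isomorphism. So the multiplicity is $1$ if $\tau U\simeq S_i$, and $0$ otherwise.

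Finally, suppose that a component of $f$ is zero. Then $g$ maps the corresponding summand of $Y$ isomorphically onto a summand of the cokernel $X$ of $f$, hence onto $X$. So $g$ splits, and therefore $\rho$ splits, a contradiction.
\end{proof}

\section{The Hernandez-Leclerc algebra}\label{HL}
We recall the definition of $\tL$ from \cite{HL}. Write $i\sim j$ for adjacent vertices of $Q$, and choose integers $\xi_i$ with $\xi_j=\xi_i-1$ for every arrow $i\to j$. Let $\triangle_+$ be the set of positive roots and $C$ the Coxeter element adapted to $Q$. There is a bijection $\varphi$ from $\{(i,p): p\equiv\xi_i \bmod 2\}$ to $\triangle_+\times\bZ$, determined by two rules. First, $\varphi(i,\xi_i)=({\bf dim}\,I_i,0)$. Second, if $\varphi(i,p)=(\beta,m)$, then $\varphi(i,p-2)$ is $(C\beta,m)$ or $(-C\beta,m-1)$, according as $C\beta$ is positive or negative.

Let $\Gamma=\varphi^{-1}(\triangle_+\times\{0\})$. If $\varphi(i,p)=(\beta,0)$, let $U(i,p)$ be the indecomposable of dimension vector $\beta$; explicitly, $U(i,\xi_i-2m)=\tau^mI_i$. We use Gabriel's description of the Auslander-Reiten quiver of $kQ$ (\cite[6.5]{G}; see \cite[Section 2.3]{HL} for this labelling):

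\begin{quote}
Each indecomposable occurs exactly once among the $U(i,p)$. The module $U(i,p)$ is non-projective if and only if $(i,p-2)\in\Gamma$, and its Auslander-Reiten sequence is then
\begin{equation}\label{AR}
0\to U(i,p-2)\to\bigoplus_{j\sim i,\ (j,p-1)\in\Gamma}U(j,p-1)\to U(i,p)\to0.
\end{equation}
\end{quote}

The quiver $\tG$ has two kinds of vertices, and we attach a pair $X_x$ to each vertex $x$:
\begin{itemize}
\item a \emph{framing} vertex $x=w_i(p)$ whenever $U(i,p)$ is a simple module $S_l$; we put $X_x=E_l$;
\item an \emph{inner} vertex $x=v_i(p-1)$ whenever $(i,p)$ and $(i,p-2)$ lie in $\Gamma$, that is, $U(i,p)$ is non-projective; we put $X_x=X_{U(i,p)}$.
\end{itemize}
The $X_x$ are precisely the indecomposables of $\cH_Q$, so $B_Q=\End(\bigoplus_xX_x)^{\rm op}$. The arrows of $\tG$ are
\begin{gather*}
a_i(p):w_i(p)\to v_i(p-1),\qquad b_i(p):v_i(p)\to w_i(p-1),\\
B_{ij}(p):v_i(p)\to v_j(p-1)\quad(j\sim i),
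\end{gather*}
whenever both ends exist. Paths are composed from right to left. The algebra $\tL$ is the quotient of $k\tG$ by the relations
$$a_i(p-1)b_i(p)=\sum_{j\sim i}\epsilon(i,j)B_{ji}(p-1)B_{ij}(p),$$
where the $\epsilon(i,j)$ are signs, and terms involving a missing vertex are omitted.

Call $p$ the \emph{height} of $v_i(p)$ and of $w_i(p)$. Every arrow lowers the height by one. There is at most one arrow $x\to y$, and we denote it by $\gamma_{yx}$. For $x=v_i(p)$ put $x^-=v_i(p-2)$ if this vertex exists; in all other cases $x^-$ is undefined. If $x^-$ is defined, the successors of $x$ are exactly the predecessors of $x^-$, and there is one relation starting in $x$:
$$r_x=\sum_{x\to y}c_{xy}\,\gamma_{x^-y}\gamma_{yx}.$$
These are all the relations. We shall only use that the scalars $c_{xy}$ are non-zero. Terms indexed by an undefined $x^-$ are read as zero.

\begin{prop}\label{sink}
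For every vertex $x$ of $\tG$ there is a sink sequence
$$X_{x^-}\xrightarrow{(f_y)}\bigoplus_{x\to y}X_y\xrightarrow{(g_y)}X_x.$$
If $x^-$ is defined, then all $f_y$ are non-zero.
\end{prop}
\begin{proof}
By \eqref{van}, summands $X_P$ with $P$ projective may be deleted from a sink sequence. We do this in the two lemmas of Section \ref{B}.

Let $x=w_i(p)$ with $U(i,p)=S_l$. The only possible successor is $v_i(p-1)$. It exists if and only if $S_l$ is non-projective, and its pair is $X_{S_l}$. So Lemma \ref{sinkE} applies.

Let $x=v_i(p-1)$ and $U=U(i,p)$. By \eqref{AR}, the successors $v_j(p-2)$ correspond to the non-projective summands of the middle term $T$. The successor $w_i(p-2)$ exists if and only if $\tau U$ is a simple module $S_l$, and its pair is $E_l$. The vertex $x^-$ exists if and only if $\tau U$ is non-projective, and its pair is $X_{\tau U}$. So Lemma \ref{sinkX} applies.
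\end{proof}

\begin{proof}[Proof of Theorem \ref{1}]
Let $\Lambda(x,z)\subset\tL$ be the span of the paths from $x$ to $z$. We shall assign a morphism $\Phi(\gamma_{yx}):X_y\to X_x$ to each arrow, and extend $\Phi$ to paths by $\Phi(qq')=\Phi(q')\Phi(q)$, trivial paths going to identities. By induction on the height of $x$, we choose $\Phi$ on the arrows starting in $x$ so that it induces isomorphisms
\begin{equation}\label{iso}
\Lambda(x,z)\simeq\Hom(X_z,X_x)\qquad\text{for all }z.
\end{equation}

Suppose this has been done for all vertices lower than $x$, and take the sequence of Proposition \ref{sink}. Assume that $x^-$ is defined, and let $y$ be a successor of $x$. The arrow $\gamma_{x^-y}$ is the only path from $y$ to $x^-$. So, by \eqref{iso} for $y$, the non-zero morphism $f_y$ is a multiple of $\Phi(\gamma_{x^-y})$. Multiplying $f_y$ by a non-zero scalar and $g_y$ by its inverse, we may assume that
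$$f_y=c_{xy}\Phi(\gamma_{x^-y}).$$
Whether or not $x^-$ is defined, we now set $\Phi(\gamma_{yx})=g_y$. Then $\Phi(r_x)=\sum_yg_yf_y=0$. Hence $\Phi$ is well defined on $\Lambda(x,z)$, and for $z\ne x$ we have a commutative diagram
$$\begin{CD}
\Lambda(x^-,z)@>>>\bigoplus\limits_{x\to y}\Lambda(y,z)@>>>\Lambda(x,z)@>>>0\\
@VV\Phi V@VV\Phi V@VV\Phi V\\
\Hom(X_z,X_{x^-})@>>>\bigoplus\limits_{x\to y}\Hom(X_z,X_y)@>>>\Hom(X_z,X_x)@>>>0
\end{CD}$$
whose upper maps are $q\mapsto(c_{xy}\,q\gamma_{x^-y})_y$ and $(q_y)_y\mapsto\sum_yq_y\gamma_{yx}$.

The lower row is exact by Proposition \ref{sink}. The upper row is exact by the definition of $\tL$. Indeed, a path from $x$ to $z$ is uniquely of the form $q\gamma_{yx}$. The relations among such paths are spanned by the elements $qr_uq'$; those with $q'$ non-trivial are already imposed in the spaces $\Lambda(y,z)$, and the others are the $qr_x$. The first two vertical maps are isomorphisms by induction, so the third is one too.

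For $z=x$, induction gives $\Hom(X_x,X_y)\simeq\Lambda(y,x)=0$ for every successor $y$. The sink sequence then shows $\End(X_x)=k\cdot{\rm id}$, and $\Lambda(x,x)=k$ as well. This proves \eqref{iso}.

Summing over $x$ and $z$, we obtain an algebra isomorphism $\tL\to\End(\bigoplus_xX_x)^{\rm op}=B_Q$. Since $\tG$ is acyclic and the relations are quadratic, $\tG$ is the Gabriel quiver of this algebra.
\end{proof}

\begin{example}
Let $Q=1\leftarrow2\to3\to4$ and $U=P_2/P_3$. Then $\tau U=S_3$ and $T=P_2/P_4$, and the sink sequence is
$$(P_4\subset P_3)\to(P_4\subset P_2)\oplus(P_3=P_3)\to(P_3\subset P_2).$$
The relation starting at $U$ passes through a framing vertex, although $U$ is not simple. The case analysis in the arXiv version of \cite{CFR2} takes both $U$ and $\tau U$ to be simple at such relations. Lemma \ref{sinkX} needs no assumption on $U$.
\end{example}

\section{The quotient map}\label{QM}
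Now let $k$ be algebraically closed of characteristic zero. A $B_Q$-module is a contravariant linear functor $F$ from $\cH_Q$ to vector spaces. By Theorem \ref{1}, it is also a representation of $\tG$ satisfying the relations $r_x$, with $F_x=F(X_x)$. Since $\End(\bigoplus_iE_i)^{\rm op}=kQ$, the spaces at the framing vertices form a $kQ$-module $\res F$, and $F(P=P)=\Hom(P,\res F)$ naturally in the projective module $P$. Following \cite{CFR1}, for a $kQ$-module $M$ put
$$\widehat M(X)={\rm Im}\big(\Hom(X^0,M)\to\Hom(X^1,M)\big),$$
so that $\res\widehat M=M$.

Fix $M$, and let $\bd$ and $\hd=(\widehat d_x)$ be the dimension vectors of $M$ and $\widehat M$. Let $R=R_{\hd}(B_Q)$ be the reduced variety of $B_Q$-modules of dimension vector $\hd$. Let $G'$ and $G_\bd$ be the base change groups at the inner and at the framing vertices. Restriction gives a $G'$-invariant, $G_\bd$-equivariant morphism $\pi:R\to R_\bd(Q)$ to the representation space of $Q$.

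\begin{prop}\label{inv}
For a closed $G'$-stable subvariety $W\subset R$, the set $\pi(W)$ is closed and $\pi$ induces an isomorphism $W/\!/G'\simeq\pi(W)$.
\end{prop}
\begin{proof}
We use the first fundamental theorem of invariant theory \cite{W}: the $GL(V)$-invariant polynomials on $\Hom(A,V)\times\Hom(V,A')$ are generated by the matrix entries of the composite. Consider all representations of $\tG$ of dimension vector $\hd$. Delete an inner vertex $x$ and replace each path of length two through $x$ by an arrow. The new quiver is acyclic, and the coordinate ring of its representation space maps onto the ring of $GL(F_x)$-invariants. By linear reductivity, this map stays onto after taking invariants at the other inner vertices. Repeating, we see that the $G'$-invariants are generated by the entries of the paths between framing vertices (compare \cite{LBP}).

By linear reductivity again, these entries generate $k[W]^{G'}$. On $W$, such a path acts on $\res F$ as an element of $kQ$. Hence $\pi^*:k[R_\bd(Q)]\to k[W]^{G'}$ is onto. So $W/\!/G'\to R_\bd(Q)$ is a closed embedding, and its image is $\pi(W)$ because $W\to W/\!/G'$ is onto.
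\end{proof}

It remains to find $\pi(R)$. Every $X\in\cH_Q$ comes with morphisms
\begin{equation}\label{chain}
(X^1=X^1)\to X\to(X^0=X^0).
\end{equation}

\begin{lem}\label{open}
The subset $\pi^{-1}(\cO_M)$ is open in $R$.
\end{lem}
\begin{proof}
For an inner vertex $x$ with $X_x=X_U$, and for $N\in R_\bd(Q)$, let $\rk_x(N)$ be the rank of $\Hom(X_x^0,N)\to\Hom(X_x^1,N)$. The kernel of this map is $\Hom(U,N)$, and $\rk_x(M)=\widehat d_x$. The numbers $\dim\Hom(U,N)$, for all indecomposable $U$, determine $N$, since the matrix $(\dim\Hom(U,U'))$ is unitriangular for a suitable order. For projective $U$ they are given by $\bd$. Thus $N\simeq M$ if and only if $\rk_x(N)=\widehat d_x$ for all inner $x$.

If $N=\pi(F)$, then by \eqref{chain} the map above factors through $F_x$, so $\rk_x(N)\le\widehat d_x$. Hence $\pi^{-1}(\cO_M)$ is defined by the open conditions $\rk_x(\pi(F))\ge\widehat d_x$.
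\end{proof}

Call $F$ \emph{costable} at an inner vertex $x$ if $\bigoplus_{y\to x}F_y\to F_x$ is onto. Let $R^\circ\subset R$ consist of the modules which are costable at all inner vertices.

Let $x$ be inner. The functor $\widehat M$ turns the second map of \eqref{chain} into a surjection onto $\widehat M_x$, and the first into an injection defined on $\widehat M_x$. By Theorem \ref{1}, the components of these maps are combinations of non-trivial paths ending, respectively starting, in $x$. Therefore $\widehat M\in R^\circ$, and $\widehat M_x\to\bigoplus_{x\to y}\widehat M_y$ is injective. Write $x^+$ for the vertex with $(x^+)^-=x$, reading the corresponding terms as zero if there is none. The relation $r_{x^+}$ gives a complex $\widehat M_{x^+}\to\bigoplus_{y\to x}\widehat M_y\to\widehat M_x$, injective on the left and surjective on the right. Thus
\begin{equation}\label{ineq}
\sum_{y\to x}\widehat d_y-\widehat d_{x^+}\ge\widehat d_x.
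\end{equation}

The next lemma has well-known relatives for graded quiver varieties \cite{N} and for modules of projective dimension at most one \cite{BS}. We prove it directly.

\begin{lem}\label{irr}
The variety $R^\circ$ is irreducible, and $\pi(R^\circ)=\pi(R)$.
\end{lem}
\begin{proof}
Let $R^\circ_p$ be the variety of representations of the full subquiver on the vertices of height at most $p$ which have dimensions $\widehat d_x$, satisfy the relations, and are costable at the inner vertices of height less than $p$. It is a point for small $p$ and equals $R^\circ$ for large $p$. It is non-empty because $\widehat M\in R^\circ$.

To extend a point of $R^\circ_{p-1}$ to height $p$, one chooses for each $x$ of height $p$ a linear map from $F_x$ to the kernel of
$$\big(c_{xy}F(\gamma_{x^-y})\big)_y:\bigoplus_{x\to y}F_y\to F_{x^-}.$$
This map is onto by costability at $x^-$, so its kernel has constant dimension. The extensions thus form a vector bundle over $R^\circ_{p-1}$, in which $R^\circ_p$ is open. By induction, $R^\circ$ is irreducible.

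Given $F\in R$, we construct $F'\in R^\circ$ and a homomorphism $\theta:F'\to F$ which is the identity at the framing vertices. Then $\pi(F')=\pi(F)$. Suppose that $F'$ and $\theta$ are defined on all vertices higher than $x$. If $x$ is a framing vertex, no relation ends in $x$. We put $F'_x=F_x$, $\theta_x={\rm id}$ and $F'(\gamma_{xy})=F(\gamma_{xy})\theta_y$.

If $x$ is inner, let $L$ be the cokernel of the map $F'_{x^+}\to\bigoplus_{y\to x}F'_y$ with components $c_{x^+y}F'(\gamma_{yx^+})$. Since $F$ satisfies $r_{x^+}$, the maps $F(\gamma_{xy})\theta_y$ induce a map $L\to F_x$. Its kernel has codimension at most $\widehat d_x$, while $\dim L\ge\widehat d_x$ by \eqref{ineq}. So the kernel contains a subspace $K$ of codimension exactly $\widehat d_x$ in $L$. Put $F'_x=L/K$, with the induced maps $F'_y\to F'_x$ and $\theta_x:F'_x\to F_x$. Then $F'$ satisfies $r_{x^+}$ and is costable at $x$, as required.
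\end{proof}

\begin{proof}[Proof of Theorem \ref{2}]
The set $\pi^{-1}(\cO_M)\cap R^\circ$ contains $\widehat M$. By Lemmas \ref{open} and \ref{irr} it is dense in $R^\circ$, and so $\pi(R)=\pi(R^\circ)\subset\ov{\cO_M}$. Let $W$ be $R$ or $\ov{\cO_{\widehat M}}$. Then $\cO_M\subset\pi(W)\subset\ov{\cO_M}$, and Proposition \ref{inv} gives $W/\!/G'\simeq\pi(W)=\ov{\cO_M}$.
\end{proof}

\begin{rem}
Let $N\in R_\bd(Q)$ satisfy $\dim\Hom(U,N)\ge\dim\Hom(U,M)$ for all $U$. Then $\dim\widehat N_x\le\widehat d_x$ for all $x$, and adding simple modules at inner vertices to $\widehat N$ gives a point of $R$ over $N$. Hence $N\in\ov{\cO_M}$. So the Dynkin case of Bongartz's theorem \cite{Bo2} follows from the argument above.
\end{rem}

\end{document}
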